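\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\vp}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\ }

\title{A short proof that $K_{k+1}$ minimizes the number of cycles\\
of length $0$ modulo $k$, and the case of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi and Sieniawski recently proved that for $k\ge3$, every graph with no
proper $k$-coloring has at least $(k+1)!/(2k)$ cycles of length divisible
by $k$. We simplify their argument to a self-contained proof of about a
page, whose only tool is adding $1$ to the colors of a set of vertices.
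The proof also identifies the sequence of colors along each cycle it finds.
We deduce that $K_{k+1}$ is the only $(k+1)$-critical graph attaining the
bound, which answers a question of Choi and Sieniawski.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $k\ge3$ throughout. Toft and Tuza observed
that every graph with no proper $k$-coloring has a cycle of length divisible
by $k$ (see~\cite{Tuza}). Brewster, McGuinness, Moore, and Noel~\cite{BMMN}
proved that it has at least $(k-1)!/2$ such cycles, and Moore and
West~\cite{MW} gave another proof of this bound. It was conjectured
in~\cite{BMMN} that the true minimum is $(k+1)(k-1)!/2$, the number attained
by $K_{k+1}$. Kim and Picollelli~\cite{KP} proved the conjecture for $k=3$,
and for $(k+1)$-critical graphs of minimum degree $k$. Choi and
Sieniawski~\cite[Theorem~3]{CS} proved it in full. To our knowledge, theirs
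is the only previous proof.

\begin{theorem}[Choi and Sieniawski]\label{thm:main}
For every $k\ge3$, every graph with no proper $k$-coloring has at least
$\frac{(k+1)!}{2k}$ cycles of length divisible by $k$.
\end{theorem}

\paragraph{What is new.}
We give a simpler proof of Theorem~\ref{thm:main}. The proof in~\cite{CS} is
organized around linear orderings of the vertices and \emph{good} cycles,
which have length $ak$ and at most $a$ backward edges. It needs one argument,
with integer-valued labels and a telescoping sum, to show that the cycles it
constructs are good. It needs a second argument, which cuts a cycle into
blocks and locates its backward edges, to bound the number of orderings for
which a cycle is good.

We dispense with the orderings, the good cycles, and both of these arguments.
They are replaced by one observation: \emph{each cycle we construct can enter
the recolored set only at one fixed vertex} (Step~4 below). The colors along
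the cycle can then be written down explicitly, and the count follows. This
explicit description also settles the case of equality.

\begin{theorem}\label{thm:eq}
Let $k\ge3$. If a graph with no proper $k$-coloring has exactly
$\frac{(k+1)!}{2k}$ cycles of length divisible by $k$, then it contains
$K_{k+1}$. In particular, $K_{k+1}$ is the only $(k+1)$-critical graph
attaining the bound in Theorem~\ref{thm:main}.
\end{theorem}

The case $k=3$ is due to Kim and Picollelli~\cite{KP}. For $k\ge4$,
Theorem~\ref{thm:eq} answers~\cite[Question~8]{CS}.

\paragraph{What is borrowed.}
We keep two ideas of~\cite{CS}: the double count over permutations of the
colors, and the use of $k+1$ nested recolored sets to obtain distinct cycles.
Steps~1--3 are a streamlined form of that construction. Shifting the colors
of all vertices reachable from a given set is the recoloring argument of
Moore and West~\cite{MW}, who build on~\cite{BMMN}. Recovering a permutation
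from the colors along a cycle also appears in~\cite{BMMN,KP,MW}. The proofs
below do not rely on any result from these papers.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $G$ have no proper $k$-coloring. A \emph{$0$-cycle} is a cycle of length
divisible by $k$ together with one of its two directions. We must find
$(k+1)!/k$ distinct $0$-cycles.

A \emph{coloring} is any map $c\colon V(G)\to\Z_k$, not necessarily proper.
A \emph{$c$-arc} is an edge traversed from $x$ to $y$, where $c(y)=c(x)+1$.
Directed walks, paths and cycles made of $c$-arcs are \emph{$c$-walks},
\emph{$c$-paths} and \emph{$c$-cycles}; walks and paths may have length zero.
Every $c$-cycle has length divisible by $k\ge3$, so it is a $0$-cycle. Write
$c+\one_S$ for the coloring obtained by adding $1$ on a set $S$. Directly
from the definitions,
\begin{equation}\tag{$*$}\label{eq:shift}
\parbox{0.86\textwidth}{an edge that is monochromatic in $c+\one_S$ either is
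a $c$-arc leaving $S$, or is monochromatic in $c$ and has both or neither of
its ends in $S$.}
\end{equation}

Passing to a minimal induced subgraph, we may assume that $G-v$ has a proper
$k$-coloring for every vertex $v$. Fix $v$ and a partition of $G-v$ into $k$
independent sets, necessarily nonempty. There are $k!$ \emph{numberings} of
these sets by $1,\dots,k$. We show that each numbering produces $k+1$
distinct $0$-cycles, and that each $0$-cycle is produced by at most $k$
numberings. This gives the required $(k+1)\,k!/k$ distinct $0$-cycles.

Fix a numbering, and extend it to a coloring $\vp$ by putting $\vp(v)=0$.
Let $B_{k+1}=\{v\}$, and for $i=k,k-1,\dots,0$ let $B_i$ be the set of
vertices of color $i$ (modulo $k$) with a neighbor in $B_{i+1}$. Then
$v\notin B_1\cup\dots\cup B_k$, and the only edges monochromatic in $\vp$
join $v$ to $B_k$. For $0\le j\le k$ define
\begin{gather*}
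S_j=\{u:\text{some $\vp$-walk from $v$ to $u$ avoids }
B_{j+1}\cup\dots\cup B_k\},\\
c_j=\vp+\one_{S_j},\qquad X_j=S_j\cap B_j.
\end{gather*}
For $j=k$ nothing has to be avoided. Clearly
$v\in S_0\subseteq S_1\subseteq\dots\subseteq S_k$.

\step{Step 1}{Every edge monochromatic in $c_j$ joins $X_j$ to $B_{j+1}$.}
Apply~\eqref{eq:shift}. If the edge is a $\vp$-arc from $x\in S_j$ to
$y\notin S_j$, then $y\in B_{i+1}$ for some $i$ with $j\le i<k$. Hence
$x\in B_i$, and $x\in S_j$ forces $i=j$. Otherwise the edge joins $v$ to a
vertex of $B_k\cap S_j$, which forces $j=k$.

\step{Step 2}{Some $c_j$-cycle $C_j$ contains a vertex $x_j\in X_j$.}
Let $R$ be the set of vertices reachable from $X_j$ by $c_j$-walks. Like every
coloring of $G$, the coloring $c_j+\one_R$ has a monochromatic edge. No
$c_j$-arc leaves $R$, so by~\eqref{eq:shift} and Step~1 this edge joins $X_j$
to $B_{j+1}$ and has both ends in $R$. Thus there is a $c_j$-walk from some
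$x_j\in X_j$ to $B_{j+1}$. It has positive length, as
$B_j\cap B_{j+1}=\emptyset$. Since $c_j$ equals $i$ on $B_i$ for
$j<i\le k+1$, we can continue the $c_j$-walk through these sets to $v$. From
$v$ we return to $x_j$ by a $\vp$-walk inside $S_j$, which is also a
$c_j$-walk. The resulting closed walk contains a $c_j$-cycle $C_j$ through
$x_j$. We say that the numbering \emph{produces} the chosen cycles
$C_0,\dots,C_k$.

\step{Step 3}{The $0$-cycles $C_0,\dots,C_k$ are distinct.}
If $C_i=C_j$ with $i<j$, then $c_j-c_i=\one_{S_j\setminus S_i}$ is constant
on this cycle. But it is $0$ at $x_i\in S_i$ and $1$ at
$x_j\in S_j\cap B_j$.

\step{Step 4}{A $0$-cycle $C$ is produced by at most $k$ numberings.}
Suppose that $C=C_j$ for some numbering. A $c_j$-arc from $x\notin S_j$ to
$y\in S_j$ has $\vp(x)=\vp(y)$, so $y=v$. Thus $C$ can enter $S_j$ only
at~$v$.

If $v\notin C$, then $C$ lies entirely inside or entirely outside $S_j$, so
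it is a $\vp$-cycle. The color of any one fixed vertex of $C$ then determines
the numbering.

If $C=vu_1\dots u_{\ell-1}$, then its vertices in $S_j$ are $v,u_1,\dots,u_m$
for some $m\ge0$. As $c_j(u_t)=t+1$,
\begin{equation}\label{eq:pattern}
\vp(u_1),\dots,\vp(u_{\ell-1})\quad\text{is the sequence}\quad
1,2,\dots,\ell \pmod k\quad\text{with the term $m+1$ omitted.}
\end{equation}
In particular, $u_1,\dots,u_{k-1}$ have the colors $1,\dots,k$ in order, with
one omitted. The omitted color determines the numbering.

In either case at most $k$ numberings are possible, and
Theorem~\ref{thm:main} follows.\qed

\paragraph{Example.}
Take $K_{k+1}$ on the vertices $0,1,\dots,k$, with $v=0$ and $\vp(i)=i$. Then
$S_j=\{0,\dots,j\}$ and $x_j=j$, and $C_j$ visits in cyclic order all vertices
except $j+1$ (modulo $k+1$).

\section{Proof of Theorem~\ref{thm:eq}}

Pass to a minimal induced subgraph $G$ with no proper $k$-coloring. By
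Theorem~\ref{thm:main}, the number of $0$-cycles in $G$ is still exactly
$(k+1)!/k$. So the count in Section~\ref{sec:proof} is tight: whichever vertex
$v$ we choose, \emph{every $0$-cycle is produced by exactly $k$ numberings}.

\step{Claim 1}{Every $0$-cycle has length $k$.}
Suppose that $C$ has length $\ell\ge2k$. Choose $v$ on $C$, and write
$C=vu_1\dots u_{\ell-1}$. By~\eqref{eq:pattern}, any numbering that produces
$C$ gives the colors $1,\dots,k$, in order, either to the first $k$ or to the
last $k$ of the vertices $u_t$. So at most two numberings produce $C$, which
contradicts $k\ge3$.

\step{Claim 2}{Every vertex $v$ lies on at least $k!$ of the $0$-cycles.}
Carry out the construction at $v$. Fix a numbering, with its coloring $\vp$,
and consider $C_k$. This cycle contains $x_k$, a neighbor of $v$ with
$\vp(x_k)=0$ and $c_k(x_k)=1=c_k(v)$. By Claim~1, the vertices of $C_k$ have
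distinct colors under $c_k$, so $v\notin C_k$. By Step~4, $C_k$ is a
$\vp$-cycle, and only the $k$ cyclic shifts of our numbering can produce it.
Hence all of them do.

In particular, $C_k$ is produced by the numbering whose coloring $\vp'$
equals $\vp-1$ on $G-v$. Every cycle produced by a numbering meets one of the
sets $S_j$ of that numbering, so there is a $\vp'$-path from $v$ to $C_k$.
Its second vertex $w$ has $\vp(w)=2$. Deleting $v$ and continuing along $C_k$
gives a $\vp$-walk, and hence a $\vp$-path, from $w$ to $x_k$ in $G-v$. This
path has length $-2$ modulo $k$, so together with $v$ it forms a $0$-cycle.
By Claim~1 this cycle has length $k$, so the vertices following $v$ have
colors $2,3,\dots,k$. The cycle therefore determines the numbering, and the
$k!$ numberings give $k!$ distinct $0$-cycles through $v$.

\medskip
Counting incidences between vertices and $0$-cycles now gives
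\[
|V(G)|\cdot k!\ \le\ k\cdot\frac{(k+1)!}{k}\ =\ (k+1)!.
\]
Thus $|V(G)|\le k+1$. Since $G$ has no proper $k$-coloring, $G=K_{k+1}$.\qed

\end{document}
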